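\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title[A short proof of decay estimates for heat-conductive gases]
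{A short proof of the time-weighted decay estimates for viscous and heat-conductive gases in the critical $L^p$ framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Danchin and Xu proved a time-weighted inequality for the small global solutions of the compressible Navier-Stokes-Fourier system with critical $L^p$ regularity, when the low frequencies of the data are small in $\dot B^{-s_1}_{2,\infty}$. It gives the decay rates of the heat equation for the low frequencies, and a faster rate, with a gain of regularity, for the high frequencies. We give a short proof of that inequality in its whole range of parameters. A single maximal regularity estimate, valid down to $t=0$, bounds the high frequencies by a product of two low frequency norms. For the low frequencies, the only product law needed is H\"older's inequality. The resulting inequalities are linear and close by absorption. As a by-product, the $\ep$-loss in the high frequency rate is removed.
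\end{abstract}

\maketitle

\section{Introduction}

The density $\rho$, velocity $u$ and temperature $\cT$ of a Newtonian heat-conductive gas filling $\R^d$, $d\geq3$, solve the Navier-Stokes-Fourier system
\begin{equation}\label{eq:NSF}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)-\mu\Delta u-(\lambda+\mu)\nabla\dv u+\nabla P=0,\\
&\rho C_v(\partial_t\cT+u\cdot\nabla\cT)+\cT\pi_1(\rho)\dv u-\kappa\Delta\cT=2\mu D(u):D(u)+\lambda(\dv u)^2.
\end{aligned}\right.
\end{equation}
Here $D(u)$ is the symmetric part of $\nabla u$, the constants $\mu$, $\nu\triangleq\lambda+2\mu$, $\kappa$ and $C_v$ are positive, and $P=\pi_0(\rho)+\cT\pi_1(\rho)$ with $\pi_0$ and $\pi_1$ smooth. We fix an equilibrium $(\bar\rho,0,\bar\cT)$ such that
$$
\bar\rho>0,\qquad\bar\cT>0,\qquad\partial_\rho P(\bar\rho,\bar\cT)>0,\qquad\partial_\cT P(\bar\rho,\bar\cT)>0.
$$
By \emph{the coefficients} we mean $\lambda,\mu,\kappa,C_v,P,\bar\rho$ and $\bar\cT$.

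Apart from the pressure terms, \eqref{eq:NSF} is unchanged when $(\rho,u,\cT)(t,x)$ is replaced by $(\rho,\varsigma u,\varsigma^2\cT)(\varsigma^2t,\varsigma x)$ with $\varsigma>0$. Norms that respect this scaling are called critical. Small global solutions with critical regularity were constructed by Danchin \cite{D01} in spaces built on $L^2$, and by Danchin and He \cite{DH} in spaces built on $L^p$. We recall the latter result in the form of \cite[Theorem 1.1]{DX}. The triplet $U=(a,v,\theta)$ is the perturbation $(\rho-\bar\rho,u,\cT-\bar\cT)$ in the dimensionless variables \eqref{eq:scaling}. The superscripts $\ell$ and $h$ refer to low and high frequencies (see Section \ref{sec:tools}).

\begin{thm}[\cite{DH}]\label{thm:DH}
Let $d\geq3$, $2\leq p<d$ and $p\leq 2d/(d-2)$. There are positive constants $c$ and $C$, depending only on $p$, $d$ and the coefficients, such that if
$$
\cX_{p,0}\triangleq\|U_0\|^\ell_{\dot B^{\frac d2-1}_{2,1}}+\|a_0\|^h_{\dot B^{\frac dp}_{p,1}}+\|v_0\|^h_{\dot B^{\frac dp-1}_{p,1}}+\|\theta_0\|^h_{\dot B^{\frac dp-2}_{p,1}}\leq c,
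$$
then \eqref{eq:NSF} has a unique global solution with data $U_0=(a_0,v_0,\theta_0)$ which is continuous in time with values in the space of the data and satisfies
\begin{multline}\label{eq:X}
\|U\|^\ell_{\wt L^\infty(\dot B^{\frac d2-1}_{2,1})}+\|a\|^h_{\wt L^\infty(\dot B^{\frac dp}_{p,1})}+\|v\|^h_{\wt L^\infty(\dot B^{\frac dp-1}_{p,1})}+\|\theta\|^h_{\wt L^\infty(\dot B^{\frac dp-2}_{p,1})}\\
+\int_0^\infty\Bigl(\|U\|^\ell_{\dot B^{\frac d2+1}_{2,1}}+\|(a,\nabla v,\theta)\|^h_{\dot B^{\frac dp}_{p,1}}\Bigr)dt\leq C\cX_{p,0}.
\end{multline}
\end{thm}

The study of the rate at which $U$ tends to zero goes back to Matsumura and Nishida \cite{MN}, who found the rate $t^{-3/4}$ in $L^2(\R^3)$ for small, smooth and integrable perturbations. At critical regularity, the barotropic system was treated by Okita \cite{O} and by Danchin and Xu \cite{DX0}. For the solutions of Theorem \ref{thm:DH}, Danchin and Xu \cite{DX} proved a time-weighted inequality, assuming that the low frequencies of $U_0$ are small in $\dot B^{-s_1}_{2,\infty}$. Shi and Xu \cite{SX} later enlarged the range of $s_1$.

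A second approach, due to Guo and Wang \cite{GW} for smooth solutions and to Xin and Xu \cite{XX} at critical regularity, propagates a norm of negative order and deduces a Lyapunov inequality. It was applied to \eqref{eq:NSF} by Zhai and Chen \cite{ZC} and by Bie, Wang and Yao \cite{BWY}. It does not require the negative norm to be small. However, the Lyapunov inequality only yields the decay of the critical norm and of weaker ones, so it gives neither the top order low frequency rates nor the faster high frequency rate of \cite{DX}.

The purpose of this paper is to give a short proof of the full inequality of \cite{DX}. We take for granted only Theorem \ref{thm:DH}, which defines the solutions under study, and a few textbook facts listed in Section \ref{sec:tools}.

\section{Reformulation and main result}

Let $c_s\triangleq\sqrt{\partial_\rho P(\bar\rho,\bar\cT)}$ and $\bar\nu\triangleq\nu/\bar\rho$. As in \cite{DX}, we work with the unknowns
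\begin{equation}\label{eq:scaling}
(a,v,\theta)(t,x)\triangleq\biggl(\frac{\rho-\bar\rho}{\bar\rho},\ \frac u{c_s},\ \sqrt{\frac{C_v}{\bar\cT}}\,\frac{\cT-\bar\cT}{c_s}\biggr)\Bigl(\frac{\bar\nu t}{c_s^2},\frac{\bar\nu x}{c_s}\Bigr).
\end{equation}
System \eqref{eq:NSF} becomes
\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
&\partial_ta+\dv v=f,\\
&\partial_tv-\cA v+\nabla a+\gamma\nabla\theta=g,\\
&\partial_t\theta-\beta\Delta\theta+\gamma\dv v=k,
\end{aligned}\right.
\end{equation}
where $\cA\triangleq\wt\mu\Delta+(1-\wt\mu)\nabla\dv$, the constants $\wt\mu\triangleq\mu/\nu$, $\beta$ and $\gamma$ are positive, and
\begin{equation}\label{eq:fgk}
\begin{aligned}
f&\triangleq-\dv(av),\\
g&\triangleq-v\cdot\nabla v-I(a)\cA v-K_1(a)\nabla a-K_2(a)\nabla\theta-\theta\nabla K_3(a),\\
k&\triangleq-v\cdot\nabla\theta-\beta I(a)\Delta\theta+\frac{Q(\nabla v,\nabla v)}{1+a}-\bigl(\wt K_1(a)+\wt K_2(a)\theta\bigr)\dv v.
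\end{aligned}
\end{equation}
Above, $I(a)\triangleq a/(1+a)$ and $Q$ is a bilinear form with constant coefficients. The functions $K_1,K_2,K_3,\wt K_1,\wt K_2$ are smooth near $0$, and the first four vanish at $0$.

Set $\langle t\rangle\triangleq\sqrt{1+t^2}$. The result to be proved is the following.

\begin{thm}\label{thm:main}
Let $d$, $p$ and $U=(a,v,\theta)$ be as in Theorem \ref{thm:DH}, and let
\begin{equation}\label{eq:s1}
\max\Bigl(0,2-\frac d2\Bigr)\leq s_1\leq\frac{2d}p-\frac d2\cdotp
\end{equation}
Define
$$
\cD_{p,0}\triangleq\|U_0\|^\ell_{\dot B^{-s_1}_{2,\infty}}\quad\hbox{and}\quad
\delta_0\triangleq\cD_{p,0}+\|(\nabla a_0,v_0)\|^h_{\dot B^{\frac dp-1}_{p,1}}+\|\theta_0\|^h_{\dot B^{\frac dp-2}_{p,1}}.
$$
There are positive constants $c$ and $C$, depending only on $p$, $d$ and the coefficients, such that if $\cX_{p,0}\leq c$ and $\cD_{p,0}\leq c$, then
$$
\cD_p(t)\leq C\ep^{-1}\delta_0\quad\hbox{for all }\ t\geq0\ \hbox{ and }\ 0<\ep\leq1,
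$$
where, with $\alpha\triangleq s_1+\frac d2+\frac12-\ep$,
\begin{multline}\label{eq:D}
\cD_p(t)\triangleq\sup_{s\in[\ep-s_1,\frac d2+1]}\|\langle\tau\rangle^{\frac{s_1+s}2}U\|^\ell_{L^\infty_t(\dot B^s_{2,1})}
+\|\langle\tau\rangle^\alpha a\|^h_{\wt L^\infty_t(\dot B^{\frac dp}_{p,1})}\\
+\|\langle\tau\rangle^\alpha v\|^h_{\wt L^\infty_t(\dot B^{\frac dp-1}_{p,1})}
+\|\langle\tau\rangle^\alpha\theta\|^h_{\wt L^\infty_t(\dot B^{\frac dp-2}_{p,1})}
+\|\tau^\alpha(\nabla v,\theta)\|^h_{\wt L^\infty_t(\dot B^{\frac dp}_{p,1})}.
\end{multline}
Moreover, the last four terms of \eqref{eq:D} are bounded by $C\delta_0$ for all $0\leq\ep\leq1$.
\end{thm}

Let us comment on this statement.
\begin{itemize}
\item Except for its last sentence, it is \cite[Theorem 2.1]{DX}. As in the original proof, the smallness constant of Theorem \ref{thm:DH} may have to be lowered.
\item In \cite{DX}, the value $\ep=0$ is stated to be admissible if $\dot B^{-s_1}_{2,\infty}$ is replaced by the smaller space $\dot B^{-s_1}_{2,1}$ in the hypothesis. A one-dimensional result of that kind is in \cite{D26}. For the high frequencies, this extra hypothesis turns out to be unnecessary. In the first term of \eqref{eq:D}, the factor $\ep^{-1}$ is needed already at $t=0$.
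\item We do not address the larger range of $s_1$ of \cite{SX}, nor large values of $\cD_{p,0}$.
\end{itemize}

With $\Lambda\triangleq\sqrt{-\Delta}$, the decay rates in $L^p$ of \cite[Corollary 2.1]{DX} follow.

\begin{cor}\label{cor:Lp}
Under the hypotheses of Theorem \ref{thm:main}, we have
$$
\|\Lambda^sz(t)\|_{L^p}\leq C_s\,\delta_0\,\langle t\rangle^{-\frac{s_1+s}2}\quad\hbox{for }\ -s_1<s\leq\frac dp-r,
$$
whenever $(z,r)$ is one of the pairs $(a,0)$, $(v,1)$, $(\theta,2)$.
\end{cor}

The proof in \cite{DX} treats the high frequencies in two rounds, first for the decay and then for the smoothing. It separates small and large times, and bounds the nonlinear terms one by one in each regime, partly by reference to \cite{DX0}. If $p>\frac d2$, it also needs special product laws. Three observations allow us to dispense with all this.

First, one can estimate the strongest high frequency norm directly, with a weight $t^b$ that vanishes at $t=0$. All the nonlinear terms follow one pattern: a factor that is small by Theorem \ref{thm:DH} multiplies a factor measured by that norm. Only the interaction of two low frequencies escapes this pattern. The outcome is Proposition \ref{prop:high}, which does not involve $s_1$.

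Second, a divergence costs nothing at low frequencies. Once $I(a)\Delta\theta$ is put in divergence form, H\"older's inequality handles every term, for every $p$.

Third, it is enough to follow the two extreme low frequency norms. If the lower one is bounded first, then the inequality for the upper one is linear, and no continuity argument is required.

Several ingredients are borrowed. The effective velocity is due to Hoff \cite{Hoff}, and to Haspot \cite{Has} in critical spaces. Lemma \ref{lem:symbol} is classical \cite{MN,UKS}. Duhamel's formula combined with H\"older's inequality is the low frequency method of \cite{DX}, and the last step of that paper applies maximal regularity to the weighted velocity and temperature. Propagating the negative norm first is the idea of \cite{GW,XX}. Absorbing the derivative of a time weight into the dissipation is also a known device, see \cite{BSXZ,D26}.

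Section \ref{sec:tools} contains the notation and one bilinear lemma. Theorem \ref{thm:main} and Corollary \ref{cor:Lp} are proved in Section \ref{sec:proof}. There we also check that the quantities we absorb are finite, since this is not part of Theorem \ref{thm:DH}.

\section{Notation, function spaces and basic tools}\label{sec:tools}

We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $p$, $d$ and the coefficients. Let $\chi$ be a smooth radial cut-off, equal to $1$ on $B(0,\frac34)$ and supported in $B(0,\frac43)$. Set $\dot S_j\triangleq\chi(2^{-j}D)$, $\ddj\triangleq\dot S_{j+1}-\dot S_j$ and $z_j\triangleq\ddj z$. The spectrum of $z_j$ lies in $\{\frac34 2^j\leq|\xi|\leq\frac83 2^j\}$. We consider tempered distributions such that $\dot S_jz\to0$ in $L^\infty$ as $j\to-\infty$, and use the norms
$$
\|z\|_{\dot B^s_{q,1}}\triangleq\sum_{j\in\Z}2^{js}\|z_j\|_{L^q},\quad
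\|z\|_{\dot B^s_{q,\infty}}\triangleq\sup_{j\in\Z}2^{js}\|z_j\|_{L^q},\quad
\|z\|_{\wt L^\infty_T(\dot B^s_{q,1})}\triangleq\sum_{j\in\Z}2^{js}\|z_j\|_{L^\infty(0,T;L^q)}.
$$
The index $T$ is dropped if $T=\infty$.

As in \cite{DH,DX}, the threshold between low and high frequencies is a large integer $j_0\geq1$ determined by the coefficients (see also Remark \ref{rem:j0}). A superscript $\ell$ on a norm restricts it to $j\leq j_0$, and a superscript $h$ to $j\geq j_0-1$. We put $z^\ell\triangleq\dot S_{j_0}z$ and $z^h\triangleq z-z^\ell$. Thus $\|z^\ell\|\lesssim\|z\|^\ell$ and $\|z^h\|\lesssim\|z\|^h$ for each of the above norms.

We use the following facts from \cite[Chapter 2]{BCD}.
\begin{itemize}
\item \emph{Bernstein's inequalities} (Lemmas 2.1 and 2.2). If $1\leq q\leq q'\leq\infty$, then $\|z_j\|_{L^{q'}}\lesssim2^{j(\frac dq-\frac d{q'})}\|z_j\|_{L^q}$ and $\|\nabla z_j\|_{L^q}\approx2^j\|z_j\|_{L^q}$. A Fourier multiplier that is smooth away from $0$ and homogeneous of degree $s$ acts on $z_j$ with norm $O(2^{js})$ in $L^q$.
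\item \emph{Heat flow} (Lemma 2.4). For some $c_0>0$,
\begin{equation}\label{eq:heat}
\|e^{t\beta\Delta}z_j\|_{L^p}+\|e^{t\cA}z_j\|_{L^p}\lesssim e^{-c_02^{2j}t}\|z_j\|_{L^p}.
\end{equation}
For the second term, note that $e^{t\cA}=e^{t\wt\mu\Delta}\cP+e^{t\Delta}({\rm Id}-\cP)$, where $\cP$ is the Leray projector.
\item \emph{Commutator} (Lemma 2.97). We have $\|y\ddj z-\ddj(yz)\|_{L^p}\lesssim2^{-j}\|\nabla y\|_{L^\infty}\|z\|_{L^p}$.
\item \emph{Composition} (Theorem 2.61 and Section 2.6.3). If $\Phi$ is smooth near $0$ and $a$ is small in $L^\infty$, then
\begin{equation}\label{eq:compo}
\|\Phi(a)-\Phi(0)\|_{\wt L^\infty_T(\dot B^{\frac dp}_{p,1})}\leq C_\Phi\|a\|_{\wt L^\infty_T(\dot B^{\frac dp}_{p,1})}.
\end{equation}
\end{itemize}

At the top level of regularity, \eqref{eq:X} only gives integrability in time. We therefore approximate the supremum in time by averages. Fix $T>0$ and $\eta>0$. For $z:[0,T]\to L^p$, extended by $0$, let
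$$
\av z\triangleq\sup_{t\in\R}\frac1\eta\int_t^{t+\eta}\|z(\tau)\|_{L^p}\,d\tau.
$$
No constant below depends on $T$ or $\eta$, unless this is stated. We have
\begin{equation}\label{eq:av}
\av z\leq\min\bigl(\|z\|_{L^\infty_T(L^p)},\ \eta^{-1}\|z\|_{L^1_T(L^p)}\bigr)\quad\hbox{and}\quad\lim_{\eta\to0}\av z=\|z\|_{L^\infty_T(L^p)},
\end{equation}
the limit being given by Lebesgue's differentiation theorem. By Fubini's theorem, for any $\omega>0$,
\begin{equation}\label{eq:conv}
\|z(t)\|_{L^p}\leq\int_0^te^{-\omega(t-\tau)}\|y(\tau)\|_{L^p}\,d\tau\ \hbox{ on }[0,T]\quad\Longrightarrow\quad\av z\leq\omega^{-1}\av y.
\end{equation}
We count regularity downward from $\frac dp$, setting
$$
|z|_r\triangleq\|z\|_{\wt L^\infty_T(\dot B^{\frac dp-r}_{p,1})}\quad\hbox{and}\quad\av z_r\triangleq\sum_{j\in\Z}2^{j(\frac dp-r)}\av{z_j}.
$$
Note that $\av z^h_r\lesssim\av z^h_{r'}$ if $r'\leq r$. Finally, the convection in the density equation will produce the bilinear expression
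$$
R_j(v,a)\triangleq v\cdot\nabla a_j+\frac1p(\dv v)\,a_j-\ddj\dv(av).
$$
The next estimates are standard for the usual norms. We prove them in order to cover $\av\cdot$.

\begin{lem}\label{lem:prod}
Let $2\leq p<d$ and $r,r'\geq0$ with $r+r'\leq2$. Then
\begin{align}
\av{yz}_{r+r'}&\lesssim|y|_r\,\av z_{r'},\label{eq:prod}\\
\sum_{j\in\Z}2^{j\frac dp}\av{R_j(v,a)}&\lesssim\min\bigl(|\nabla v|_0\,\av a_0,\ \av{\nabla v}_0\,|a|_0\bigr).\label{eq:com}
\end{align}
The same inequalities hold at a fixed time, with the corresponding Besov norms.
\end{lem}

\begin{proof}
We claim that $\|\ddj(y_mz_n)\|_{L^p}\leq c_{jmn}\|y_m\|_{L^p}\|z_n\|_{L^p}$, with numbers $c_{jmn}$ such that
$$
\sum_j2^{j(\frac dp-r-r')}c_{jmn}\lesssim2^{m(\frac dp-r)}2^{n(\frac dp-r')}.
$$
By symmetry, assume that $m\leq n$. If $m\leq n-3$, only $|j-n|\leq2$ contributes. Bounding $y_m$ in $L^\infty$ gives $c_{jmn}=C2^{m\frac dp}$ for those $j$, which suffices since $r\geq0$. If $m\geq n-2$, only $j\leq n+2$ contributes. Bounding $y_mz_n$ in $L^{p/2}$ gives $c_{jmn}=C2^{j\frac dp}$, and the series converges since $\frac{2d}p>2\geq r+r'$. This proves the claim. We now apply $\av\cdot$, take the supremum in time of the factor $\|y_m\|_{L^p}$, and sum over $j,m,n$ to get \eqref{eq:prod}.

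In the same way, \eqref{eq:com} follows from
$$
\|R_j(v_m,a_n)\|_{L^p}\lesssim\bigl(c_{jmn}+2^{m\frac dp}\mathbf 1_{|j-n|\leq2}\bigr)\|\nabla v_m\|_{L^p}\|a_n\|_{L^p}.
$$
To check this bound, write
$$
R_j(v_m,a_n)=\bigl(v_m\cdot\nabla\ddj a_n-\ddj(v_m\cdot\nabla a_n)\bigr)+\frac1p(\dv v_m)\ddj a_n-\ddj(a_n\dv v_m).
$$
The last two terms clearly obey it. If $m\leq n-3$, the first term vanishes unless $|j-n|\leq2$, and the commutator estimate applies. If $m\geq n-2$, then $\|v_m\|_{L^p}\|\nabla a_n\|_{L^p}\lesssim\|\nabla v_m\|_{L^p}\|a_n\|_{L^p}$, and its two halves can be bounded separately.
\end{proof}

\section{Proof of the decay estimates}\label{sec:proof}

We write \eqref{eq:sys} as $\partial_tU+L(D)U=N$ with $N\triangleq(f,g,k)$, and let $E(t)\triangleq e^{-tL(D)}$. Since $s_1+\frac d2-1\geq1$, we have $\cX_{p,0}\lesssim\delta_0\lesssim\cD_{p,0}+\cX_{p,0}$. Hence both $\cX_{p,0}$ and $\delta_0$ may be assumed small.

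We group the unknowns according to their regularity:
$$
Y^0\triangleq a,\qquad Y^1\triangleq(\nabla a,v),\qquad Y^2\triangleq\nabla v,\qquad Z\triangleq(a,\nabla v,\theta),
$$
and introduce
$$
\cL_-\triangleq\|U\|^\ell_{\dot B^{-s_1}_{2,\infty}},\qquad
\cL_+\triangleq\|U\|^\ell_{\dot B^{\frac d2+1}_{2,1}},\qquad
\cH\triangleq\|Z\|^h_{\dot B^{\frac dp}_{p,1}},\qquad
\cN\triangleq\|N\|^\ell_{\dot B^{-s_1}_{2,\infty}}.
$$
These are functions of time. By \eqref{eq:X} and Bernstein's inequalities, for $0\leq i\leq2$ and $0\leq n\leq3$,
\begin{equation}\label{eq:known}
|Y^i|_i+|\nabla^nU^\ell|_0+|Z|_2^h+\int_0^\infty(\cL_++\cH)\,dt\lesssim\cX_{p,0}.
\end{equation}
In particular, $a$ is small in $L^\infty$.

A \emph{monomial of type $(i,l)$}, with $i+l\leq2$, is a product $\Phi(a)\,y\,z$ such that:
\begin{itemize}
\item $\Phi$ is smooth near $0$;
\item $y$ is a component of $Y^i$ and $z$ is a component of $\nabla^lZ$;
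\item at least one of $y$, $z$ is a derivative of order $\geq1$ of a component of $U$.
\end{itemize}
Factoring $a$ out of $I(a)$, $K_1(a)$, $K_2(a)$ and $\wt K_1(a)$ in \eqref{eq:fgk}, we see that the components of $N$ are finite sums of monomials. The products $y\cdot z$ that occur are the following:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
(i,l)&f&g&k\\\hline
(0,0)&a\cdot\nabla v&&a\cdot\nabla v\\
(0,1)&&a\cdot\nabla a,\ \ a\cdot\nabla^2v,\ \ a\cdot\nabla\theta&\\
(1,0)&&v\cdot\nabla v,\ \ \nabla a\cdot\theta&\\
(1,1)&v\cdot\nabla a&&v\cdot\nabla\theta\\
(2,0)&&&\nabla v\cdot\nabla v,\ \ \nabla v\cdot\theta\\
(0,2)&&&a\cdot\Delta\theta
\end{array}
\end{equation}
We only need two features of this table. All the monomials of $g$ have $i+l=1$, and the only term with $l=2$ is $\beta I(a)\Delta\theta$.

\subsubsection*{Step 1: The low frequencies}

We start with the linear system.

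\begin{lem}\label{lem:symbol}
For every $R>0$, there are $C,c_0>0$ such that $|e^{-tL(\xi)}|\leq Ce^{-c_0|\xi|^2t}$ for all $t\geq0$ and $|\xi|\leq R$.
\end{lem}

\begin{proof}
Let $W=(A,V,\Theta)$ solve $\partial_tW+L(\xi)W=0$, and set $J\triangleq\re(\mathrm iA\,\xi\cdot\overline V)$. The first order part of $L(\xi)$ is skew-Hermitian, so
$$
\frac12\frac d{dt}|W|^2\leq-\min(1,\wt\mu,\beta)\,|\xi|^2\bigl(|V|^2+|\Theta|^2\bigr).
$$
Since $\partial_tA=-\mathrm i\,\xi\cdot V$ and $\partial_t(\xi\cdot V)=-|\xi|^2(\xi\cdot V+\mathrm iA+\mathrm i\gamma\Theta)$, we also have
$$
\frac{dJ}{dt}=|\xi\cdot V|^2-|\xi|^2\bigl(|A|^2+J+\gamma\re(A\overline\Theta)\bigr)\leq-\frac12|\xi|^2|A|^2+C_R|\xi|^2\bigl(|V|^2+|\Theta|^2\bigr).
$$
For $K>0$ small enough, $|W|^2+KJ$ is therefore comparable to $|W|^2$, and its derivative is at most $-\frac K2|\xi|^2|W|^2$.
\end{proof}

Let $\sigma\triangleq\frac12(s_1+\frac d2+1)$. By \eqref{eq:s1}, we have $\frac32\leq\sigma\leq\frac{d+1}2$. Duhamel's formula, Plancherel's theorem and Lemma \ref{lem:symbol} give, for $j\leq j_0$ and some $c_0>0$,
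$$
2^{-js_1}\|\ddj U(t)\|_{L^2}\lesssim e^{-c_02^{2j}t}\,\cD_{p,0}+\int_0^te^{-c_02^{2j}(t-\tau)}\cN(\tau)\,d\tau.
$$
As $\sum_{j\leq j_0}2^{2j\sigma}e^{-c_02^{2j}t}\lesssim\langle t\rangle^{-\sigma}$, it follows that
\begin{align}
\cL_-(t)&\lesssim\cD_{p,0}+\int_0^t\cN(\tau)\,d\tau,\label{eq:Lminus}\\
\cL_+(t)&\lesssim\langle t\rangle^{-\sigma}\cD_{p,0}+\int_0^t\langle t-\tau\rangle^{-\sigma}\cN(\tau)\,d\tau.\label{eq:Lplus}
\end{align}
These two norms control the intermediate ones. Indeed, cutting the sum over $j$ where $2^{2j\sigma}=\cL_+/\cL_-$, we obtain
\begin{equation}\label{eq:interp}
\|U\|^\ell_{\dot B^s_{2,1}}\lesssim\frac1{s+s_1}\,\cL_-^{1-\frac{s+s_1}{2\sigma}}\cL_+^{\frac{s+s_1}{2\sigma}}\quad\hbox{for }\ -s_1<s\leq\frac d2+1.
\end{equation}

We turn to the nonlinear terms.

\begin{lem}\label{lem:holder}
We can write $N=N'+\dv N''$ so that, for all $q\in[p,d]$ and almost all $t$,
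$$
\|(N',N'')\|_{L^{q/2}}\lesssim\|U^\ell\|_{L^q}\|\nabla U^\ell\|_{L^q}+\bigl(\|U^\ell\|_{L^q}+\cX_{p,0}\bigr)\cH.
$$
\end{lem}

\begin{proof}
Since
$$
I(a)\Delta\theta=\dv\bigl(I(a)\nabla\theta\bigr)-I'(a)\nabla a\cdot\nabla\theta,
$$
we can take for $N'$ and $N''$ sums of monomials $\Phi(a)yz$ with $l\leq1$. The factor $\Phi(a)$ is bounded. By H\"older's inequality, it suffices to bound
$$
\bigl(\|y^\ell\|_{L^q}+\|y^h\|_{L^q}\bigr)\bigl(\|z^\ell\|_{L^q}+\|z^h\|_{L^q}\bigr).
$$
Both $\|y^\ell\|_{L^q}$ and $\|z^\ell\|_{L^q}$ are $\lesssim\|U^\ell\|_{L^q}$, and one of them is $\lesssim\|\nabla U^\ell\|_{L^q}$. Because $p\leq q\leq d$, we have $\|F^h\|_{L^q}\lesssim\|F\|^h_{\dot B^{d/p-1}_{p,1}}$ for any $F$. As $l\leq1$, this gives $\|y^h\|_{L^q}+\|z^h\|_{L^q}\lesssim\cH$.

It remains to show that $\|y^h\|_{L^q}\|z^h\|_{L^q}\lesssim\cX_{p,0}\cH$. If $i\leq1$, then $\|y^h\|_{L^q}\lesssim\cX_{p,0}$ by \eqref{eq:known}. If $i=2$, then $y$ and $z$ are both components of $Z$, and the Cauchy-Schwarz inequality yields
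\[
\|Z^h\|_{L^q}^2\lesssim\|Z\|^h_{\dot B^{\frac dp-2}_{p,1}}\|Z\|^h_{\dot B^{\frac dp}_{p,1}}\lesssim\cX_{p,0}\cH.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:low}
If $\cX_{p,0}$ is small enough and $\cD_{p,0}$ is finite, then
\begin{equation}\label{eq:low}
\cL_-\lesssim\delta_0\quad\hbox{and}\quad\cN\lesssim\delta_0(\cL_++\cH)\quad\hbox{a.e. on }\R_+.
\end{equation}
\end{prop}

\begin{proof}
Define $q_1$ by $\frac d{q_1}=\frac{s_1}2+\frac d4$. Condition \eqref{eq:s1} means exactly that $p\leq q_1\leq\min(4,d)$. Bernstein's inequalities give $\cN\lesssim\|(N',N'')\|_{L^{q_1/2}}$. They also give $\|\nabla^nU^\ell\|_{L^{q_1}}\lesssim\|U\|^\ell_{\dot B^s_{2,1}}$ with $s+s_1=\sigma-\frac12+n$, for $n=0,1$. Hence
$$
\|U^\ell\|_{L^{q_1}}\lesssim\cL_-\quad\hbox{and}\quad\|U^\ell\|_{L^{q_1}}\|\nabla U^\ell\|_{L^{q_1}}\lesssim\cL_-\cL_+,
$$
the second bound being a consequence of \eqref{eq:interp}. By Lemma \ref{lem:holder},
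\begin{equation}\label{eq:N}
\cN\lesssim(\cL_-+\cX_{p,0})(\cL_++\cH).
\end{equation}
Inserting this in \eqref{eq:Lminus} and using \eqref{eq:known}, we get for all $T>0$,
$$
\sup_{[0,T]}\cL_-\lesssim\cD_{p,0}+\cX_{p,0}\Bigl(\sup_{[0,T]}\cL_-+\cX_{p,0}\Bigr).
$$
Together with \eqref{eq:N}, this proves \eqref{eq:low}, provided the supremum is finite.

To see that it is, suppose that $U^\ell\in L^\infty_T(L^q)$ for some $q\in[q_1,d]$. By \eqref{eq:X}, this is true for $q=d$. Lemma \ref{lem:holder} then shows that $N',N''\in L^1_T(L^{q/2})$. Consider the formula
$$
U^\ell(t)=E(t)U_0^\ell+\int_0^tE(t-\tau)\dot S_{j_0}(N'+\dv N'')(\tau)\,d\tau.
$$
The first term is bounded in $L^{q_1}\cap L^\infty$, by Lemma \ref{lem:symbol} and because $\cD_{p,0}<\infty$. The symbol of $E(t)\dot S_{j_0}$ is smooth and compactly supported, so its kernel stays bounded in the Schwartz class for $t\in[0,T]$. Therefore $U^\ell\in L^\infty_T(L^{\max(q_1,q/2)})$. After finitely many iterations we reach $q=q_1$. Then $\cN\in L^1(0,T)$, and $\cL_-$ is bounded on $[0,T]$ by \eqref{eq:Lminus}.
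\end{proof}

\subsubsection*{Step 2: The high frequencies}

The next statement holds for every small solution of Theorem \ref{thm:DH}, with no assumption on $\cD_{p,0}$.

\begin{prop}\label{prop:high}
If $\cX_{p,0}$ is small enough, then for all $b\in[1,d+1]$ and $T>0$,
$$
\|t^bZ\|^h_{\wt L^\infty_T(\dot B^{\frac dp}_{p,1})}\lesssim\cX_{p,0}+M,\quad\hbox{where }\ M\triangleq\sup_{t\in[0,T]}t^b\,\|U(t)\|^\ell_{\dot B^{\frac d2}_{2,1}}\,\cL_+(t).
$$
\end{prop}

\begin{proof}
Let $H\triangleq\av{t^bZ}^h_0$. By \eqref{eq:av} and \eqref{eq:known}, $H\leq\eta^{-1}T^b\int_0^T\cH\,dt$ is finite. We shall prove that
\begin{equation}\label{eq:H}
H\lesssim\cX_{p,0}+\cX_{p,0}H+M.
\end{equation}
The term $\cX_{p,0}H$ can then be absorbed, and the result follows from \eqref{eq:av} and Fatou's lemma as $\eta\to0$.

\medbreak\noindent\emph{The linear estimate.}
For $j\geq0$, the effective velocity $w_j\triangleq v_j+\nabla(-\Delta)^{-1}a_j$ satisfies $\cA w_j=\cA v_j-\nabla a_j$ and $\dv w_j=\dv v_j-a_j$. Thus \eqref{eq:sys} gives
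\begin{align*}
\partial_t\theta_j-\beta\Delta\theta_j&=k_j-\gamma\dv v_j,\\
\partial_tw_j-\cA w_j&=g_j-\gamma\nabla\theta_j+\nabla(-\Delta)^{-1}(f_j-\dv v_j),\\
\partial_ta_j+v\cdot\nabla a_j+\tfrac1p(\dv v)a_j+a_j&=R_j(v,a)-\dv w_j.
\end{align*}
The functions $t^b(\theta_j,w_j,a_j)$ vanish at $t=0$. They solve the same equations, with the right-hand sides multiplied by $t^b$ and the extra sources $bt^{b-1}(\theta_j,w_j,a_j)$.

For the first two equations, \eqref{eq:heat} lets us apply \eqref{eq:conv} with $\omega=c_02^{2j}$. We multiply the third one by $|t^ba_j|^{p-2}t^ba_j$ and integrate in space. The two terms containing $v$ on the left cancel, since $v\in L^1_T(W^{1,\infty})$, so \eqref{eq:conv} applies with $\omega=1$. Setting $\cE_j\triangleq(a_j,2^{-j}v_j,2^{-2j}\theta_j)$ and
$$
F_j\triangleq\av{bt^{b-1}\cE_j}+\av{t^bR_j(v,a)}+2^{-j}\av{t^bg_j}+2^{-2j}\av{t^b(f_j,k_j)},
$$
we find
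\begin{align*}
\av{t^b\theta_j}&\lesssim F_j+2^{-j}\av{t^bv_j},\\
2^j\av{t^bw_j}&\lesssim F_j+2^{-j}\av{t^bv_j}+\av{t^b\theta_j},\\
\av{t^ba_j}&\lesssim F_j+2^j\av{t^bw_j}.
\end{align*}
Moreover, $\av{t^b\nabla v_j}\lesssim2^j\av{t^bw_j}+\av{t^ba_j}$. Substituting each of these inequalities into the following ones gives $\av{t^bZ_j}\leq C(F_j+2^{-2j}\av{t^bZ_j})$, with $C$ independent of $j$ and $j_0$. If $j_0$ is large enough, we conclude that
\begin{equation}\label{eq:block}
\av{t^bZ_j}\lesssim F_j\quad\hbox{for all }\ j\geq j_0-1.
\end{equation}
For any $\zeta>0$, we have $bt^{b-1}\leq\zeta t^b+C_\zeta$ for all $t\geq0$ and $b\in[1,d+1]$. As $\|\cE_j\|_{L^p}\lesssim\|Z_j\|_{L^p}$, Inequality \eqref{eq:X} yields
$$
\sum_{j\geq j_0-1}2^{j\frac dp}\av{bt^{b-1}\cE_j}\lesssim\zeta H+C_\zeta\cX_{p,0}.
$$
Summing \eqref{eq:block} with the weights $2^{j\frac dp}$ and taking $\zeta$ small, we arrive at
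\begin{equation}\label{eq:linear}
H\lesssim\cX_{p,0}+\av{t^bg}^h_1+\av{t^b(f,k)}^h_2+\sum_{j\geq j_0-1}2^{j\frac dp}\av{t^bR_j(v,a)}.
\end{equation}

\noindent\emph{The nonlinear terms.}
In view of \eqref{eq:table}, the terms with $f$, $g$ and $k$ are covered by a single claim: for every monomial of type $(i,l)$,
\begin{equation}\label{eq:claim}
\av{t^b\Phi(a)yz}^h_r\lesssim\cX_{p,0}H+M\quad\hbox{if }\ r\geq\max(1,i+l).
\end{equation}
By \eqref{eq:compo} and Lemma \ref{lem:prod}, multiplication by $\Phi(a)$ is bounded for the norms $\av\cdot_{r'}$ with $0\leq r'\leq2$, and on $\dot B^{d/p}_{p,1}$ at each time. We split
$$
yz=yz^h+y^hz^\ell+y^\ell z^\ell.
$$
The definitions of $Y^i$ and $Z$ show that $\av{t^by^h}_i+\av{t^bz^h}_l\lesssim H$. Hence \eqref{eq:prod} and \eqref{eq:known} give
\begin{align*}
\av{t^b\Phi(a)yz^h}^h_r&\lesssim\av{t^byz^h}_{i+l}\lesssim|y|_i\,\av{t^bz^h}_l\lesssim\cX_{p,0}H,\\
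\av{t^b\Phi(a)y^hz^\ell}^h_r&\lesssim\av{t^by^hz^\ell}_i\lesssim|z^\ell|_0\,\av{t^by^h}_i\lesssim\cX_{p,0}H.
\end{align*}
For the last piece, $\sum_{j\geq j_0-1}2^{-jr}$ converges because $r\geq1$. The product law at fixed time is therefore enough:
$$
\av{t^b\Phi(a)y^\ell z^\ell}^h_r\lesssim\sup_{[0,T]}t^b\|\Phi(a)y^\ell z^\ell\|_{\dot B^{\frac dp}_{p,1}}\lesssim\sup_{[0,T]}t^b\|y^\ell\|_{\dot B^{\frac dp}_{p,1}}\|z^\ell\|_{\dot B^{\frac dp}_{p,1}}\lesssim M.
$$
In the last inequality we used the embedding $\dot B^{d/2}_{2,1}\hookrightarrow\dot B^{d/p}_{p,1}$ and the fact that one of $y$, $z$ is a derivative. This proves \eqref{eq:claim}.

Likewise, we split $R_j(v,a)=R_j(v^h,a)+R_j(v^\ell,a^h)+R_j(v^\ell,a^\ell)$. By \eqref{eq:com}, the first two pieces contribute to \eqref{eq:linear} at most a multiple of
$$
\av{t^b\nabla v^h}_0\,|a|_0+|\nabla v^\ell|_0\,\av{t^ba^h}_0\lesssim\cX_{p,0}H.
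$$
The third piece vanishes for $j\geq j_0+2$. For each of the three remaining values of $j$, the fixed time version of \eqref{eq:com} gives $2^{j\frac dp}\av{t^bR_j(v^\ell,a^\ell)}\lesssim M$. This completes the proof of \eqref{eq:H}.
\end{proof}

\begin{rem}\label{rem:j0}
Taking $j_0$ large is only a convenience. Let $j$ belong to a fixed finite set. By Lemma \ref{lem:symbol} and Duhamel's formula, $e^{-tL(\xi)}$ and all its $\xi$-derivatives decay exponentially in time on compact subsets of $\R^d\setminus\{0\}$. Hence $\|E(t)z_j\|_{L^p}\lesssim e^{-c_0t}\|z_j\|_{L^p}$, and \eqref{eq:block} follows by applying \eqref{eq:conv} to $t^b\ddj U$. The proof thus works with any threshold for which Theorem \ref{thm:DH} holds.
\end{rem}

\subsubsection*{Step 3: Conclusion}

Fix $T>0$ and set $G\triangleq\sup_{[0,T]}\langle t\rangle^\sigma\cL_+(t)$, which is finite by \eqref{eq:X}. Since $\|U\|^\ell_{\dot B^{d/2}_{2,1}}\lesssim\cX_{p,0}$, Proposition \ref{prop:high} with $b=\sigma$ gives
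$$
\|t^\sigma\cH\|_{L^\infty(0,T)}\lesssim\cX_{p,0}+\cX_{p,0}G.
$$
We have $\langle t\rangle^\sigma\lesssim\langle t-\tau\rangle^\sigma+\tau^\sigma$, and $\langle t\rangle^{-\sigma}$ is integrable because $\sigma\geq\frac32$. Hence \eqref{eq:Lplus}, \eqref{eq:low} and \eqref{eq:known} imply that
$$
G\lesssim\cD_{p,0}+\|\cN\|_{L^1(0,T)}+\|t^\sigma\cN\|_{L^\infty(0,T)}\lesssim\cD_{p,0}+\delta_0(\cX_{p,0}+G).
$$
As $\delta_0$ is small, we get $G\lesssim\delta_0$, uniformly in $T$. This is the only place where the smallness of $\cD_{p,0}$ is needed for an absorption. Combining with $\cL_-\lesssim\delta_0$ and \eqref{eq:interp}, we obtain
\begin{equation}\label{eq:lowdecay}
\|U(t)\|^\ell_{\dot B^s_{2,1}}\lesssim\frac{\delta_0}{s+s_1}\,\langle t\rangle^{-\frac{s_1+s}2}\quad\hbox{for all }\ t\geq0\ \hbox{ and }\ -s_1<s\leq\frac d2+1.
\end{equation}
So the first term of $\cD_p(t)$ is $\lesssim\ep^{-1}\delta_0$.

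Now let $0\leq\ep\leq1$, so that $\alpha\in[1,d+1]$. Taking $s=\frac d2$ and $s=\frac d2+1$ in \eqref{eq:lowdecay}, we find
$$
\|U(t)\|^\ell_{\dot B^{\frac d2}_{2,1}}\,\cL_+(t)\lesssim\delta_0^2\,\langle t\rangle^{-(s_1+\frac d2+\frac12)}\leq\delta_0^2\,\langle t\rangle^{-\alpha}.
$$
Proposition \ref{prop:high} with $b=\alpha$ then gives
$$
\|t^\alpha(a,\nabla v,\theta)\|^h_{\wt L^\infty_T(\dot B^{\frac dp}_{p,1})}\lesssim\cX_{p,0}+\delta_0^2\lesssim\delta_0.
$$
This bounds the last term of \eqref{eq:D}. The three remaining terms follow from this inequality and \eqref{eq:X}, since $\langle t\rangle^\alpha\lesssim1+t^\alpha$ and, at high frequencies, a Besov norm controls those of lower order. Theorem \ref{thm:main} is proved.\qed

\medbreak
To prove Corollary \ref{cor:Lp}, we note that, by Bernstein's inequalities, if $s\leq\frac dp-r$ then
$$
\|\Lambda^sz\|_{L^p}\leq C_s\Bigl(\|z\|^\ell_{\dot B^s_{2,1}}+\|z\|^h_{\dot B^{\frac dp-r}_{p,1}}\Bigr).
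$$
The first term is bounded by \eqref{eq:lowdecay}. By Theorem \ref{thm:main} with $\ep=0$, the second one is $\lesssim\delta_0\langle t\rangle^{-\alpha}$, and $\alpha\geq\frac{s_1+s}2$.\qed

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BWY} Q. Bie, Q. Wang and Z.-A. Yao, Optimal decay for the full compressible Navier-Stokes system in critical $L^p$ Besov spaces, arXiv:1907.12533.

\bibitem{BSXZ} L. Brandolese, L.-Y. Shou, J. Xu and P. Zhang, Sharp decay characterization of solutions to the compressible Navier-Stokes equations, \emph{Adv. Math.} 456 (2024), 109905.

\bibitem{D01} R. Danchin, Global existence in critical spaces for flows of compressible viscous and heat-conductive gases, \emph{Arch. Ration. Mech. Anal.} 160 (2001), 1--39.

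\bibitem{D26} R. Danchin, The one-dimensional compressible Navier-Stokes equations in critical regularity spaces, arXiv:2603.15211.

\bibitem{DH} R. Danchin and L. He, The incompressible limit in $L^p$ type critical spaces, \emph{Math. Ann.} 366 (2016), 1365--1402.

\bibitem{DX0} R. Danchin and J. Xu, Optimal time-decay estimates for the compressible Navier-Stokes equations in the critical $L^p$ framework, \emph{Arch. Ration. Mech. Anal.} 224 (2017), 53--90.

\bibitem{DX} R. Danchin and J. Xu, Optimal decay estimates in the critical $L^p$ framework for flows of compressible viscous and heat-conductive gases, arXiv:1612.05776.

\bibitem{GW} Y. Guo and Y. Wang, Decay of dissipative equations and negative Sobolev spaces, \emph{Comm. Partial Differential Equations} 37 (2012), 2165--2208.

\bibitem{Has} B. Haspot, Existence of global strong solutions in critical spaces for barotropic viscous fluids, \emph{Arch. Ration. Mech. Anal.} 202 (2011), 427--460.

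\bibitem{Hoff} D. Hoff, Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995), 215--254.

\bibitem{MN} A. Matsumura and T. Nishida, The initial value problem for the equations of motion of compressible viscous and heat-conductive fluids, \emph{Proc. Japan Acad. Ser. A} 55 (1979), 337--342.

\bibitem{O} M. Okita, Optimal decay rate for strong solutions in critical spaces to the compressible Navier-Stokes equations, \emph{J. Differential Equations} 257 (2014), 3850--3867.

\bibitem{SX} W. Shi and J. Xu, The large-time behavior of solutions in the critical $L^p$ framework for compressible viscous and heat-conductive gas flows, arXiv:1907.08949.

\bibitem{UKS} T. Umeda, S. Kawashima and Y. Shizuta, On the decay of solutions to the linearized equations of electro-magneto-fluid dynamics, \emph{Japan J. Appl. Math.} 1 (1984), 435--457.

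\bibitem{XX} Z. Xin and J. Xu, Optimal decay for the compressible Navier-Stokes equations without additional smallness assumptions, arXiv:1812.11714.

\bibitem{ZC} X. Zhai and Z.-M. Chen, Long-time behavior for three dimensional compressible viscous and heat-conductive gases, arXiv:1906.03810.

\end{thebibliography}

\end{document}
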